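\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[a4paper,margin=3.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathrm D}
\newcommand{\dist}{\mathrm d}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Pathwise solutions and stochastic flows for semilinear\\ SPDEs with space-time L\'evy white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
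We construct pathwise solutions to systems of semilinear heat equations
\[
\partial_tu=\tfrac12\Delta u+f(t,x,u)+h(t,x,u)\,\dot L
\]
on the $d$-dimensional torus. Here $\dot L$ is a pure-jump space-time L\'evy white noise whose small jumps are $q$-summable for some $q<\min\{2,1+2/d\}$. This covers non-Gaussian stable noise in the whole range in which It\^o solutions exist. For bounded coefficients of class $C^{1,\gamma}$ we show that, almost surely, the classical solutions for drivers with finitely many jumps converge uniformly over bounded sets of initial data in $L^1$. The limit is a global stochastic flow of compact, locally H\"older continuous maps, defined at all times outside a random Lebesgue null set. As in rough path theory, a single exceptional event serves all sufficiently smooth compactly supported coefficients. The flow represents the It\^o solution as a Feller process on $L^1$, and it yields a random attractor for the damped equation with bounded jumps.
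\end{abstract}

\section{Introduction}

Let $N$ be a Poisson random measure on $\R\times\T^d\times(\R^e\setminus\{0\})$ with intensity $dt\,dx\,\lambda(dz)$, where $\T^d=\R^d/\mathbb Z^d$ and $\lambda$ is a L\'evy measure. Denote by $\tilde N$ the compensated measure and by
\[
L(dt,dx)=\int_{|z|\le1}z\,\tilde N(dt,dx,dz)+\int_{|z|>1}z\,N(dt,dx,dz)
\]
the associated L\'evy white noise. We consider $\R^k$-valued solutions of
\begin{equation}\label{SPDE}
\partial_tu=\tfrac12\Delta u+f(t,x,u)+h(t,x,u)\,\dot L,\qquad u(s,\cdot)=\xi\in E:=L^1(\T^d;\R^k).
\end{equation}
The main example is $\alpha$-stable noise with $\alpha<\min\{2,1+2/d\}$. If $1+2/d\le\alpha<2$, the heat kernel is not $\alpha$-integrable in space-time, and even the additive equation has no mild solution.

It\^o calculus solves \eqref{SPDE} outside a null set which depends on $\xi$, $f$ and $h$. A pathwise theory fixes the noise first and then solves the equation for all data at once. For a driver that is a finite-dimensional path of finite $q$-variation, $q<2$, Becherer, Friz and Sun \cite{BFS} obtained such a theory. Their robust solution map is the continuous extension of the classical solution map. It has a flow property, and it gives a Markov process when the driver is a L\'evy process.

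Our aim is a theory of this kind for L\'evy noise that is white in space as well as in time. Robust solution maps are introduced in Definition~\ref{def-robust}. Theorem~\ref{main} states that they exist globally in time, in every dimension and for all the stable noises above, and that they form a flow of compact maps. We identify this flow with the It\^o solution in Proposition~\ref{prop-ito}. Theorems~\ref{thm-markov} and~\ref{thm-attractor} give the Feller property and a random attractor.

An atom $z$ of the noise at $(t,x)$ adds the Dirac mass $h(t,x,u(t-,x))z\,\delta_x$ to the solution. The jumps are thus of forward type. The Marcus rule used in \cite{BFS} is not available, since it would evaluate $h$ at a Dirac mass. Accordingly, our classical solutions are those for drivers with finitely many atoms. For a noise of infinite activity the atoms are dense in space-time, and the singularities they create can destroy the flow even for a linear equation.

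\begin{example}\label{example}
Let $k=e=1$, $d\ge3$, $2/d\le\alpha<1$ and $\lambda(dz)=\alpha z^{-1-\alpha}\one_{z>0}\,dz$. Take $h(u)=u$ and let $f=h\int_0^1z\,\lambda(dz)$ cancel the compensator. Write $P_t$ for the heat semigroup and $g_t$ for its kernel. For continuous $\xi\ge0$ and $s=0$ the Picard iterates increase. Hence the It\^o solution satisfies
\begin{equation}\label{example-bound}
\|u(1)\|_1\ge z_i\,h\big(P_{t_i}\xi(x_i)\big)\quad\text{for every atom $(t_i,x_i,z_i)$ with $0<t_i<1$.}
\end{equation}
Suppose that $\xi\mapsto u(1)$ had a version which is continuous on $E$. It would be bounded near $0$ and would satisfy \eqref{example-bound} for all $\xi\ge0$. This forces $\sup_iz_ig_{t_i}(0)<\infty$. However, for every $R$ the number of atoms with $z_i>Rt_i^{d/2}$ is a Poisson variable with mean $R^{-\alpha}\int_0^1t^{-\alpha d/2}dt=\infty$. So there is no continuous version. We shall therefore assume that $h$ is bounded; see also Section~\ref{sec-example}.
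\end{example}

The It\^o theory of \eqref{SPDE} goes back to Saint Loubert Bi\'e \cite{SLB}. We refer to \cite{PZ} for an account, and to \cite{Chong,BCL,Jim} for existence and uniqueness on $\R^d$ with heavy tails. These works treat one initial condition and one nonlinearity at a time. Flows for finite-dimensional jump equations are obtained from Kolmogorov's criterion \cite{FK}, which needs moments of order larger than the dimension of the state space. Our state space is infinite-dimensional, and the variables $u(t,x)$ in general have no moment of order $1+2/d$. The classical results on flows for SPDEs mostly concern additive or linear noise \cite{Fla,MZZ}.

Nonlinear noise can be handled by rough path methods, see \cite{GT,HN} and, for drivers with jumps, \cite{CF,BFS,BGL}. Gaussian white noise in dimension one was treated by Hairer and Pardoux \cite{HP} with regularity structures. That approach requires the parabolic H\"older regularity of the noise to exceed $-2$, whereas a L\'evy white noise has regularity at most $-d-2$. To our knowledge, no flow has been constructed before for \eqref{SPDE} with a nonlinear $h$ and jumps of infinite variation.

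Our proof uses no expansion of the solution. We bound the linearisation of the solution map, uniformly over the data, on a time interval of length $\rho$. For a \emph{finite} family of data this is a martingale estimate. The maximum of $n$ stochastic integrals costs a factor $\sqrt{\log n}$, even when only moments of order $p<2$ are available. We can therefore afford about $\exp(\rho^{-\vartheta})$ data, for some small $\vartheta>0$.

The difficulty is to reduce all data to such a family. A ball in $E$ is far too large. After a waiting time $\rho$, however, a solution near a given point is determined, up to an error $\rho^\kappa$ with $\kappa$ large, by few parameters. It is then close to one of a small number of adapted processes, which we call \emph{shadows}. To prove this we need the very bound on the linearisation that we are after, but only on shorter intervals. The waiting time is handled on shorter intervals too. This leads to an induction on scales, which starts at a scale where the finitely many atoms can be summed absolutely.

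Several ingredients are borrowed. The maximal inequality rests on the smoothness of $\ell^r$, as in Pisier's theory of martingale type \cite{Pis} and in Nemirovski's inequality \cite{DGVW}. Entropy bounds for stable processes go back to \cite{MP}. The shadows are a local, adapted form of the determining modes of Foia\c s and Prodi \cite{FP}. Passing from a net to all data is familiar from Davie's work \cite{Dav}, and the induction with good events is in the spirit of multiscale analysis \cite{FS}.

Section~\ref{sec-tools} contains the maximal inequalities. Section~\ref{sec-main} defines robust solution maps and states the main theorem, which is proved in Section~\ref{sec-proof}. Section~\ref{sec-markov} deals with the It\^o solution, the Markov property and the attractor.

\section{Stochastic Convolutions and Maximal Inequalities}\label{sec-tools}

We write $\F_J$ for the completed $\sigma$-field generated by $N$ during a time interval $J$, and $\F_t=\F_{(-\infty,t]}$. The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ refer to $\T^d$, while $\|\cdot\|_{L^p}$ refers to $\PP$. Distances on the torus are denoted by $|x-y|$.

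\subsection{Heat Kernel and Elementary Drivers}

Let $g_t$ be the kernel of $P_t=e^{t\Delta/2}$ on $\T^d$, with $g_t=0$ for $t\le0$. Periodising the corresponding Gaussian inequalities gives
\begin{align}
e^{|x|/\sqrt\tau}g_t(x)&\le Cg_{2t}(x)\le Ct^{-d/2},&&0<t\le\tau\le2,\label{heat1}\\
g_{t-s}(x-y)\,g_s(y-y')&\le C\big(s\wedge(t-s)\big)^{-d/2}g_t(x-y'),&&0<s<t\le2.\label{heat2}
\end{align}

An \emph{elementary driver} is a measure $a\,dt\,dx+\sum_iz_i\delta_{(t_i,x_i)}$ with $a\in\R^e$ and distinct times $t_i$ that do not accumulate. Let $f,h$ be bounded and Lipschitz in $u$. The \emph{classical solution} for such a driver is defined, for $t>s$ and $x\in\T^d$, by
\begin{align*}
u(t,x)=P_{t-s}\xi(x)&+\int_s^tP_{t-r}\big[(f+ha)(r,\cdot,u(r,\cdot))\big](x)\,dr\\
&+\sum_{s<t_i<t}g_{t-t_i}(x-x_i)\,h(t_i,x_i,u(t_i,x_i))z_i .
\end{align*}
It is constructed from one jump time to the next by the contraction principle. It is unique and left-continuous in $t$ with values in $E$. It depends continuously on $\xi$, and on the coefficients under uniform convergence with bounded Lipschitz constants. The flow property holds at all times other than the $t_i$.

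\subsection{Maximal Inequalities for Finite Families}\label{sec-max}

Suppose that $\int_{|z|\le1}|z|^q\lambda(dz)<\infty$ with $1\le q<\min\{2,1+2/d\}$. Until the proof of Theorem~\ref{main} in Section~\ref{sec-final}, we also assume that $\lambda$ has bounded support. Fix
\[
q<p_0<p_1<\min\{2,1+2/d\},\qquad \vartheta=\tfrac14\big(1-\tfrac d2(p_1-1)\big),\qquad j(z)=|z|^{q/p_0}.
\]
Then $\vartheta>0$ and $j\in L^{p_0}(\lambda)\cap L^{p_1}(\lambda)$.

Let $Z$ be a set with $\lambda(Z)<\infty$. \emph{Constants denoted by $C$ never depend on $Z$.} An \emph{integrand} is a pair $H=(H^0(s,y),H^1(s,y,z))$ of predictable $\R^k$-valued fields with $H^1=0$ for $z\notin Z$. We put $|H|=\max\{|H^0|,\sup_z|H^1|/j\}$ and
\[
\K H(t,x)=\int_0^t\!\!\int g_{t-s}(x-y)H^0\,dy\,ds+\int_{(0,t)}\!\iint g_{t-s}(x-y)H^1\,\tilde N(ds,dy,dz).
\]
These are pathwise integrals. For a scalar field $Y\ge0$, define $\K^+Y$ by the same formula with $H^0=Y$, with $H^1=j\one_ZY$, and with $\tilde N$ replaced by $N+ds\,dy\,\lambda(dz)$. Thus $|\K H|\le\K^+|H|$.

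\begin{lemma}\label{lem-max}
Let $p\in\{p_0,p_1\}$. Let $(H^i)_{i\in\mathcal I}$ be integrands with $|H^i|\le Y$, where $Y$ is predictable. Then there is a predictable field $X^*\ge\sup_i|\K H^i|$ such that, for $t\le1$,
\[
\|X^*(t,x)\|_{L^p}\le CM\Big(\int_0^t\!\!\int g_{t-s}(x-y)^p\,\|Y(s,y)\|_{L^p}^p\,dy\,ds\Big)^{1/p}.
\]
If $\mathcal I$ is finite, one may take $M=\sqrt{\log(3+\#\mathcal I)}$. For arbitrary $\mathcal I$, one may take for $M$ a constant $C_Z\ge1$ depending on $Z$.
\end{lemma}

\begin{proof}
The terms with $dy\,ds$ are bounded by H\"older's inequality. Let $\mathcal I$ be finite and $r=2+\log(k\#\mathcal I)$, so that $|v|_\infty\le|v|_r\le3|v|_\infty$ on $\R^{k\#\mathcal I}$. The function $\psi(v)=|v|_r^2$ is $C^1$ and satisfies
\[
\psi(v+w)\le\psi(v)+\D\psi(v)w+(r-1)\psi(w);
\]
see \cite{DGVW}. Consider the map $H\mapsto\int H\,d\tilde N$ on predictable $\ell^r$-valued functions, with the measure $\PP\otimes ds\,dy\,\lambda(dz)$. By the last inequality and the chain rule for processes of finite variation, its norm from $L^2$ to $L^2(\PP;\ell^r)$ is at most $\sqrt{r-1}$. Its norm from $L^1$ to $L^1(\PP;\ell^r)$ is at most $2$. By Marcinkiewicz interpolation, its norm on $L^p$ is at most $C\sqrt r$. Applying this to $(g_{t-s}(x-y)H^{i,1})_i$ proves the claim with $X^*=\max_i|\K H^i|$.

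For arbitrary $\mathcal I$, take $X^*=\K^+Y$. This is a single compensated integral plus a multiple of $\iint gY\,dy\,ds$, so the first case applies.
\end{proof}

We next consider linear equations $X=\K(\mathsf BX+\mathsf S)$, where $\mathsf B$ is a bounded predictable linear map from $\R^k$ to integrands. In our applications $|\mathsf S|$ and $|X|$ are bounded, pathwise, by a constant plus a finite linear combination of shifted heat kernels. By the semigroup property, $\sum_l(C\K^+)^l$ converges on such functions and preserves their form. Hence the solution is unique in this class and equals the Neumann series $\sum_{l\ge0}(\K\mathsf B)^l\K\mathsf S$.

\begin{lemma}\label{lem-linear}
Let $p\in\{p_0,p_1\}$ and $\tau\le1$. Let $\phi_t=g_{\nu t}*\mu$ with $\nu\in\{1,2\}$ and a finite measure $\mu\ge0$. Let $X^i=\K(\mathsf B^iX^i+\mathsf S^i)$, $i\in\mathcal I$, where $|\mathsf B^i|\le C$ and $|\mathsf S^i|\le Y$. Assume that $Y$ is predictable and that $\|Y(s,y)\|_{L^p}\le s^{-\vartheta}\phi_s(y)$ for $s\le\tau$. With $M$ as in Lemma~\ref{lem-max}, there is a predictable field $X^*\ge\sup_i|X^i|$ with
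\[
\|X^*(t,x)\|_{L^p}\le CMt^\vartheta\exp\big(CM^{1/\vartheta}t\big)\,\phi_t(x),\qquad t\le\tau.
\]
\end{lemma}

\begin{proof}
The function $y\mapsto g_{\nu(t-s)}(x-y)\phi_s(y)$ has integral $\phi_t(x)$. By \eqref{heat2} it is at most $C(s\wedge(t-s))^{-d/2}\phi_t(x)$. Since $g_t\le Cg_{\nu t}$,
\[
\int g_{t-s}(x-y)^p\phi_s(y)^p\,dy\le C\big(s\wedge(t-s)\big)^{4\vartheta-1}\phi_t(x)^p .
\]
Lemma~\ref{lem-max} now bounds the terms $\K\mathsf S^i$ by a field of norm at most $CMt^\vartheta\phi_t(x)$. For $\varpi\ge1$ we have
\[
\int_0^te^{-\varpi(t-s)}\big(s\wedge(t-s)\big)^{4\vartheta-1}ds\le C\varpi^{-4\vartheta}.
\]
Each further application of $\K\mathsf B^i$ therefore multiplies a bound of the form $t^\vartheta e^{\varpi t}\phi_t(x)$ by at most $CM\varpi^{-\vartheta}$. Choose $\varpi=(2CM)^{1/\vartheta}$ and sum the Neumann series.
\end{proof}

\section{Main Results}\label{sec-main}

Split the jump sizes into the layers $Z_0=\{|z|>1\}$ and $Z_l=\{2^{-l}<|z|\le2^{1-l}\}$, $l\ge1$. Let $L_l$ be the part of $L$ with jumps in $Z_l$, compensated for $l\ge1$. Equip $\Sigma=[-1,1]^{\mathbb N_0}$ with the product topology. With $\sigma\in\Sigma$ we associate the formal driver
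\[
L^\sigma=\sum_{l\ge0}\sigma_lL_l .
\]
It is an elementary driver if $\sigma$ has finite support, and it equals $L$ for $\sigma=\one=(1,1,\dots)$. The following definition is modelled on that of \cite{BFS}. It refers to one fixed realisation of $N$.

\begin{definition}\label{def-robust}
Let $s<t$. A map $\mathcal U_{s,t}\colon E\times\Sigma\to E$ is a \textbf{robust solution map} for \eqref{SPDE} if the following hold.
\begin{enumerate}[i.]
\item For $\sigma$ with finite support, $\mathcal U_{s,t}(\xi,\sigma)$ is the value at time $t$ of the classical solution driven by $L^\sigma$ and started from $\xi$ at time $s$.
\item For every $R$, the map $\mathcal U_{s,t}$ is uniformly continuous on $\{\|\xi\|_1\le R\}\times\Sigma$.
\end{enumerate}
We then call $\Phi_{s,t}(\xi)=\mathcal U_{s,t}(\xi,\one)$ the \textbf{robust solution} of \eqref{SPDE}.
\end{definition}

\begin{remark}
A robust solution map is unique, because sequences with finite support are dense in $\Sigma$. If it exists, the classical solutions obtained by removing the jumps of size at most $2^{-n}$ converge to $\Phi_{s,t}$, uniformly on bounded subsets of $E$. The same holds if the layers are added in any other order, and this order may depend on the realisation.
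\end{remark}

We use two assumptions.

\medskip\noindent\textbf{Assumption $(L)$:} \emph{The L\'evy measure satisfies $\int_{|z|\le1}|z|^q\lambda(dz)<\infty$ for some $q$ with $1\le q<\min\{2,1+2/d\}$.}

\medskip\noindent\textbf{Assumption $(f,h)$:} \emph{The maps $f\colon\R\times\T^d\times\R^k\to\R^k$ and $h\colon\R\times\T^d\times\R^k\to\R^{k\times e}$ are Borel and bounded. Their derivatives in $u$ exist, are bounded, and are $\gamma$-H\"older continuous in $u$ for some $\gamma>0$, uniformly in $(t,x)$.}

\medskip
No moment of the large jumps is required. We write $C_c^m$ for the set of pairs $(f,h)$ which are of class $C^m$ and compactly supported in $(t,x,u)$.

\begin{theorem}\label{main}
Suppose that Assumption $(L)$ holds and that $(f_0,h_0)$ satisfies Assumption $(f,h)$. There are an integer $m_0=m_0(d,k,q,\gamma)$ and a random set $\mathcal T\subset\R$ as follows. Every fixed time belongs to $\mathcal T$ almost surely, and $\R\setminus\mathcal T$ is almost surely a Lebesgue null set. Almost surely, for all
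\[
(f,h)\in(f_0,h_0)+C_c^{m_0}\qquad\text{and all }s<t\text{ in }\mathcal T,
\]
equation \eqref{SPDE} has a robust solution map $\mathcal U_{s,t}$, and the following hold.
\begin{enumerate}[a)]
\item \textbf{Regularity.} The map $\Phi_{s,t}\colon E\to E$ is H\"older continuous on bounded sets, and it maps bounded sets to relatively compact sets.
\item \textbf{Flow property.} $\Phi_{r,t}=\Phi_{s,t}\circ\Phi_{r,s}$ for all $r<s<t$ in $\mathcal T$.
\end{enumerate}
\end{theorem}

Take $f_0=0$ and $h_0=0$, and intersect over $k$. This gives one null event, depending on the noise alone, outside which \emph{every} system with smooth compactly supported coefficients is solved globally for \emph{every} initial condition in $L^1$. The coefficients and the initial condition may thus be chosen after the noise has been observed.

\begin{remark}
Some exceptional times are unavoidable on the state space $E$, since the state just after a jump contains a Dirac mass. We do not know whether the jump times are the only exceptional ones. Continuity in the driver is asserted on the family $(L^\sigma)_{\sigma\in\Sigma}$, and not in a metric on all realisations of the noise. We do not treat a Gaussian component or the whole space $\R^d$.
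\end{remark}

\subsection{Example \ref{example} revisited}\label{sec-example}

Replace $h(u)=u$ in Example~\ref{example} by $h(u)=\tanh u$. Theorem~\ref{main} now provides a locally H\"older continuous map $\Phi_{0,1}$ with $\Phi_{0,1}(0)=0$. By Proposition~\ref{prop-ito} and continuity, \eqref{example-bound} holds for all $\xi\ge0$. Let $\xi$ concentrate near $x_i$ and let its mass tend to zero. We obtain
\[
\limsup_{\xi\to0}\frac{\|\Phi_{0,1}(\xi)\|_1}{\|\xi\|_1}\ge\sup_iz_ig_{t_i}(0)=\infty .
\]
So H\"older continuity in Theorem~\ref{main} cannot be improved to Lipschitz continuity. In particular, the linearisation cannot be bounded in the operator norm on $E$. We shall instead dominate it by a random kernel and estimate the mean of that kernel.

\section{Proof of Theorem \ref{main}}\label{sec-proof}

In Section~\ref{sec-param} we combine the coefficients and the multipliers $\sigma$ into one parameter, and estimate the linearisation over finite families of data. Section~\ref{sec-shadows} constructs the shadows and the good events. Section~\ref{sec-induction} carries out the induction on scales and shows that the good events are likely. The proof is completed in Section~\ref{sec-final}.

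We keep the exponents of Section~\ref{sec-max}. After decreasing $\gamma$ we may assume that
\[
\gamma\le\tfrac12,\qquad d\gamma/2\le\vartheta,\qquad(1+\gamma)p_0\le p_1 .
\]
Put
\begin{equation}\label{constants}
c=\frac\vartheta4,\quad b=\frac2{\gamma^2},\quad Q=\Big\lceil\frac3c\Big\rceil,\quad\kappa=Qb+Q+d+4,\quad A=\frac{2\kappa}\vartheta,
\end{equation}
and let $K$ be a power of two with $K\ge\kappa/c$. These numbers depend only on $d$, $q$ and $\gamma$.

\subsection{Parametrised systems}\label{sec-param}

Let $F_m=(F_m^0(t,x,u),F_m^1(t,x,u,z))$, $m\ge1$, be deterministic coefficients. Assume that $F_m^0$ and $F_m^1/j(z)$ have $C_b^{1,\gamma}$-norm at most $m^{-2}$ as functions of $u$, uniformly in the other variables. Assume also that each $F^1_m$ vanishes for $z$ outside a set of finite $\lambda$-measure. Given $C_0\ge1$, define
\[
\Theta=\{\theta\in\R^{\mathbb N}:|\theta_m|\le C_0m^{-A}\ \forall m\},\qquad\Theta_n=\{\theta\in\Theta:\theta_m=0\ \forall m>n\},
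\]
and $F^\theta=\sum_m\theta_mF_m$. We fix $n$. Constants $C$ may depend on $C_0$ but not on $n$, whereas constants $C_n$ may depend on $n$.

A \emph{datum} is a pair $U=(\xi,\theta)\in E\times\Theta_n$. We regard it as a function on $\T^d$ with constant second component, and set $|U|(x)=|\xi(x)|+|\theta|_\infty$. For a datum $U$ at time $s$, let $u$ be the classical solution of
\[
u(t)=P_{t-s}\xi+\K F^\theta(u)(t),
\]
with $\K$ started at time $s$. We call $U_t=(u(t),\theta)$ the \emph{trajectory} of $U$. For $J=[s,t]$ we write
\[
\Psi_J(U)=u(t)-P_{t-s}\xi .
\]
Note that $\Psi_J(\xi,0)=0$.

To linearise, we view $\theta$ as an additional component which solves the heat equation. Put $\mathsf B=\mathsf S_0=\D_uF^\theta(u)$ and $\mathsf S_m=F_m(u)$ for $1\le m\le n$. For $y\in\T^d$, let $\Gamma_m(\cdot\,;y)$ solve
\begin{equation}\label{tangent}
\Gamma_m=\K\big(\mathsf B\Gamma_m+\mathsf S_m\,g_{\cdot-s}(\cdot-y)\big),\qquad0\le m\le n.
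\end{equation}
Let $\Gamma_J^U(x,y)$ be the linear map on $\R^k\times\R^n$ whose first $k$ rows are formed by the blocks $\Gamma_m(t,x;y)$ and whose other rows vanish. Its operator norm satisfies $|\Gamma^U_J|\le\sum_m|\Gamma_m|$. We identify kernels with integral operators. The linearised flow along the trajectory of $U$ is
\[
\Lambda^U_{s,t}=P_{t-s}+\Gamma_J^U .
\]
It obeys the chain rule at times which are not jump times. By dominated convergence, $\Gamma_J^U(\hat U-U)$ is the derivative of $\Psi_J$ at $U$ in the direction $\hat U-U$.

For a function $\phi$ and a random kernel $\Gamma$, define
\[
\|\phi\|_{y,\tau}=\int|\phi(x)|e^{|x-y|/\sqrt\tau}dx,\qquad\langle\phi\rangle_{y,\tau}=\int|\phi(x)|e^{-|x-y|/\sqrt\tau}dx,
\]
\[
[\Gamma]_\tau=\sup_y\E\|\Gamma(\cdot,y)\|_{y,\tau},\qquad\dist_{y,\tau}(U,\hat U)=\langle\xi-\hat\xi\rangle_{y,\tau}+|\theta-\hat\theta|_\infty .
\]
The quantity $[\Gamma]_\tau$ is non-increasing in $\tau$. If $\Gamma$ is independent of $\phi$, then
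\begin{equation}\label{compose}
\E\|\Gamma\phi\|_{y,\tau}\le[\Gamma]_\tau\,\E\|\phi\|_{y,\tau},
\end{equation}
and the same holds for $\langle\cdot\rangle_{y,\tau}$ and $\|\cdot\|_1$. In particular, $[\cdot]_\tau$ is submultiplicative on independent kernels. All suprema below are taken over jointly measurable families indexed by Borel sets, so they are measurable for the completed $\sigma$-fields.

\begin{proposition}\label{prop-finite}
Let $J$ have length $\tau\le1$, and let $y\in\T^d$ and $\delta>0$. Let $(U^i,\hat U^i)_{i\in\mathcal I}$ be deterministic pairs of data with $\#\mathcal I\le\exp(2\tau^{-\vartheta})$. Then
\begin{align}
\E\big\|\sup_i|\Gamma_J^{U^i}(\cdot,y)|\big\|_{y,\tau}&\le C\tau^{2c},\label{finite1}\\
\E\big\|\sup_i|\Gamma_J^{U^i}(\cdot,y)-\Gamma_J^{\hat U^i}(\cdot,y)|\big\|_{y,\tau}&\le C\delta^{\gamma^2}\quad\text{if }\dist_{y,\tau}(U^i,\hat U^i)\le\delta\text{ for all }i.\label{finite2}
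\end{align}
For an arbitrary index set, the same holds with the right-hand sides $C_n\tau^\vartheta$ and $C_n\delta^{\gamma^2}$.
\end{proposition}

\begin{proof}
Let $J=[0,\tau]$. In the finite case $M\le C\tau^{-\vartheta/2}$, so the factor in front of $\phi_t(x)$ in Lemma~\ref{lem-linear} is at most $C\tau^{\vartheta/2}=C\tau^{2c}$. For an arbitrary index set it is at most $C_n\tau^\vartheta$. We give the proof in the finite case. The other case differs only in this factor.

Put $a_m=(1+m)^{-2}$, so that $|\mathsf S_m|\le Ca_m$. Lemma~\ref{lem-linear}, applied to \eqref{tangent}, gives a field $X_m^*$ dominating $\Gamma_m$ for all the data $U^i,\hat U^i$, with
\begin{equation}\label{column}
\|X_m^*(t,x)\|_{L^{p_1}}\le Ca_m\tau^{2c}g_t(x-y).
\end{equation}
Summing over $m$ and using \eqref{heat1} proves \eqref{finite1}.

For \eqref{finite2}, drop the index $i$ and put
\[
\chi(t,x)=\big(\delta\,t^{-d/2}e^{|x-y|/\sqrt\tau}\big)^\gamma .
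\]
By \eqref{heat1}, $|P_t(\xi-\hat\xi)(x)|+|\theta-\hat\theta|_\infty\le C\chi(t,x)^{1/\gamma}$. Let $v=u-P_\cdot\xi$ and $\hat v=\hat u-P_\cdot\hat\xi$. The difference $v-\hat v$ solves a linear equation as in Lemma~\ref{lem-linear}, with source
\[
F^\theta(P_\cdot\xi+\hat v)-F^{\hat\theta}(P_\cdot\hat\xi+\hat v).
\]
The coefficients are bounded and Lipschitz, so this source is at most $C(1\wedge\chi^{1/\gamma})\le C\chi$. Use the lemma with $\mu(dx)=\delta^\gamma e^{\gamma|x-y|/\sqrt\tau}dx$. For $t\le\tau$ the function $g_t*\mu$ is comparable to the density of $\mu$. We obtain a predictable field $W$ such that
\[
W\ge1\wedge\big(|u-\hat u|+|\theta-\hat\theta|_\infty\big)\quad\text{for all pairs},\qquad\|W\|_{L^{p_1}}\le C\chi .
\]

The difference $\Gamma_m-\hat\Gamma_m$ solves a linear equation with source
\[
(\mathsf B-\hat{\mathsf B})\hat\Gamma_m+(\mathsf S_m-\hat{\mathsf S}_m)g_\cdot(\cdot-y).
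\]
This is bounded by $CW^\gamma(X_m^*+a_mg_\cdot(\cdot-y))$. By H\"older's inequality, \eqref{column} and \eqref{heat1}, the $L^{p_0}$-norm of this bound is at most
\[
Ca_m\chi(t,x)^\gamma g_t(x-y)\le Ca_m\delta^{\gamma^2}t^{-\vartheta}g_{2t}(x-y).
\]
Apply Lemma~\ref{lem-linear} with $p=p_0$ and $\nu=2$, and sum over $m$. This proves \eqref{finite2}.
\end{proof}

\subsection{Shadows and good events}\label{sec-shadows}

From now on $I$ and $J$ denote dyadic intervals of length at most $\tau_*$. Here $\tau_*$ is a small dyadic number, independent of $n$, which we decrease finitely many times. Almost surely no dyadic time is a jump time. We write $J^-$ for the dyadic interval of length $|J|$ immediately before $J$.

With $C_n$ from Proposition~\ref{prop-finite}, choose a dyadic $\tau_n\le\tau_*$ such that
\begin{equation}\label{micro}
C_n\tau_n\le1,\qquad C_n\tau^\vartheta\le\tau^{2c}\quad\text{for }\tau\le2\tau_n .
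\end{equation}
Call $J$ \emph{microscopic} if $|J|\le\tau_n$. Let $\mathcal B_J$ be the set of all data if $J$ is microscopic, and the set of data with $\|\xi\|_1\le|J|^{-4}$ otherwise. Put
\[
V_J(x)=\sup_{U\in\mathcal B_J}|\Psi_J(U)(x)| .
\]

\begin{lemma}\label{lem-net}
Let $\rho\le\tau_*$ and $y\in\T^d$, and put $\mathcal O=\{x:|x-y|\le\sqrt\rho\log^2(1/\rho)\}$.
\begin{enumerate}[i.]
\item There is a set $\mathcal W\subset E$ of functions vanishing outside $\mathcal O$, with $\log\#\mathcal W\le C\log^{3d+1}(1/\rho)$, such that the following holds. Whenever $\|\xi\|_1\le\rho^{-4}$, some $w\in\mathcal W$ satisfies $|P_{\rho/K}\xi-w|\le\rho^\kappa$ on $\mathcal O$.
\item The set $\Theta_n$ has a $\rho^\kappa$-net $\mathcal N$ for $|\cdot|_\infty$ with $\log\#\mathcal N\le C\rho^{-\vartheta/2}\log(1/\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
i. For every multi-index $\beta$, Cauchy's estimate for the heat kernel gives
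\[
\|\partial^\beta P_{\rho/K}\xi\|_\infty\le C^{1+|\beta|}\beta!\,\rho^{-(d+|\beta|)/2}\rho^{-4}.
\]
Cover $\mathcal O$ by $C\log^{2d}(1/\rho)$ cubes whose side is a small multiple of $\sqrt\rho$. On each cube, the Taylor polynomial of degree $C\log(1/\rho)$ has error at most $\rho^\kappa/2$. In the variable rescaled to the unit cube, it has at most $C\log^d(1/\rho)$ coefficients, each of size at most $\rho^{-C}$. Round them to multiples of $\rho^{\kappa+1}$.

ii. Set the coordinates with $C_0m^{-A}\le\rho^\kappa$ to zero. At most $C\rho^{-\kappa/A}=C\rho^{-\vartheta/2}$ coordinates remain. Round these towards zero to multiples of $\rho^\kappa$.
\end{proof}

Let $J$ be non-microscopic with $|J|=\rho$. Divide $J^-$ into $K$ consecutive intervals $J_1,\dots,J_K$ of equal length. Fix a $\sqrt\rho$-dense grid of at most $C\rho^{-d/2}$ points in $\T^d$. For a grid point $y$, take $\mathcal W$ and $\mathcal N$ from Lemma~\ref{lem-net}. Given $\bar\theta\in\mathcal N$ and $w_1,\dots,w_K\in\mathcal W$, define
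\begin{equation}\label{shadow}
\bar u_1=w_1,\qquad\bar u_l=w_l+\Psi_{J_l}(\bar u_{l-1},\bar\theta),\quad2\le l\le K.
\end{equation}
The random data $(\bar u_K,\bar\theta)$ obtained in this way are the \textbf{shadows} for $(J,y)$. We denote their family by $\mathcal S_{J,y}$. For a general $y$ we use the family of a nearest grid point, chosen measurably. Shadows are $\F_{J^-}$-measurable. For $\tau_*$ small,
\begin{equation}\label{card}
\#\mathcal S_{J,y}\le\exp(\rho^{-\vartheta}).
\end{equation}
Thus Proposition~\ref{prop-finite} applies on $J$, conditionally on the past, to shadows and to pairs of shadows.

\begin{definition}\label{def-good}
\begin{enumerate}[i.]
\item Let $\rho<|I|$ be dyadic. Two data $U,\hat U\in\mathcal B_I$, given at the left endpoint of $I$, are \textbf{$(I,y,\rho)$-close} if
\[
\dist_{y,|I|}(U_s,\hat U_s)\le\rho^b
\]
for the left endpoint $s$ of every dyadic subinterval of $I$ of length $\rho$.
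\item For non-microscopic $J$, let $H_J\in\F_{J^-\cup J}$ be the following event. For every $y$, every trajectory which starts at the left endpoint of $J^-$ with $\|\xi\|_1\le|J|^{-4}/2$ enters $J$ in a datum that is $(J,y,|J|^Q)$-close to some element of $\mathcal S_{J,y}$.
\item The \textbf{good event} $G_I\in\F_I$ is the intersection of the events $\{\|V_J\|_1\le|J|^{-2}\}$ over all non-microscopic $J\subsetneq I$, and of the events $H_J$ over all non-microscopic $J$ with $J^-\cup J\subset I$.
\end{enumerate}
\end{definition}

The event $G_I$ is a finite intersection, and it involves only intervals shorter than $I$. We have $G_I\subset G_J$ for $J\subset I$, and $G_I$ is the sure event if $I$ is microscopic. The two kernels to be estimated are
\begin{align*}
\Gamma_I^*(x,y)&=\one_{G_I}\sup_{U\in\mathcal B_I}|\Gamma_I^U(x,y)|,\\
O_{I,\rho}(x,y)&=\one_{G_I}\sup\big\{|\Gamma_I^U(x,y)-\Gamma_I^{\hat U}(x,y)|:U,\hat U\text{ are }(I,y,\rho)\text{-close}\big\}.
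\end{align*}
Both are $\F_I$-measurable. Since $\mathcal B_I$ is convex and $\Psi_I(\xi,0)=0$, we have on $G_I$
\begin{equation}\label{lipschitz}
|\Psi_I(U)-\Psi_I(\hat U)|\le\Gamma_I^*|U-\hat U|\quad(U,\hat U\in\mathcal B_I),\qquad V_I\le C_0\int\Gamma_I^*(\cdot,y)\,dy .
\end{equation}

Let $s\le t$ be dyadic times in $I$ with $[s,t]\ne I$. Let $I_1,\dots,I_r$ be the maximal dyadic subintervals of $[s,t]$, in increasing order. Define the $\F_{[s,t]}$-measurable kernel
\[
\Pi_{s,t}=(P_{|I_r|}+\Gamma^*_{I_r})\cdots(P_{|I_1|}+\Gamma^*_{I_1}),
\]
with $\Pi_{s,s}$ the identity.

\begin{lemma}\label{lem-propagate}
Let $|I|=\tau$, and let $U,\hat U\in\mathcal B_I$ be data at the left endpoint of $I$. On $G_I$, their trajectories enter every non-microscopic $J\subsetneq I$ with $L^1$-norm at most $|J|^{-4}/2$. Moreover, on $G_I$,
\[
|\Lambda^{U_s}_{s,t}|\le\Pi_{s,t},\qquad|U_t-\hat U_t|\le\Pi_{s,t}|U_s-\hat U_s| .
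\]
If $[\Gamma_J^*]_{|J|}\le|J|^c$ whenever $|J|<\tau$, then $[\Pi_{s,t}]_{\tau/2}\le C$.
\end{lemma}

\begin{proof}
The part of $I$ before $J$ is a union of dyadic intervals with strictly decreasing lengths in $[|J|,\tau/2]$. By induction over these intervals, the norm on entering $J$ is at most
\[
\tau^{-4}+2|J|^{-2}\le|J|^{-4}/16+2|J|^{-2}\le|J|^{-4}/2 .
\]
The trajectories therefore enter each $I_l$ in $\mathcal B_{I_l}$. The two inequalities follow from the chain rule and \eqref{lipschitz}.

Each length occurs at most twice among the $I_l$, and all lengths are at most $\tau/2$. Also $[P_r]_{\tau/2}\le1+C\sqrt{r/\tau}$ for $r\le\tau$. By independence,
\[
[\Pi_{s,t}]_{\tau/2}\le\prod_l\big(1+C\sqrt{|I_l|/\tau}+|I_l|^c\big)\le C.\qedhere
\]
\end{proof}

\subsection{Induction on scales}\label{sec-induction}

The first proposition uses only the definition of the good events. Their probability is estimated afterwards.

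\begin{proposition}\label{prop-induction}
If $\tau_*$ is small enough, independently of $n$, then $[\Gamma_I^*]_{|I|}\le|I|^c$ for all $I$.
\end{proposition}

\begin{proof}
For microscopic $I$ the claim follows from Proposition~\ref{prop-finite} and \eqref{micro}. Let $\tau\ge2\tau_n$, and assume the claim for all lengths below $\tau$. Part~1 bounds the oscillation kernels at these lengths. Part~2 deduces the claim for length $\tau$.

\medskip\noindent\textbf{Part 1.} We show that there is a constant $C_*$, independent of $n$ and $\tau$, such that
\begin{equation}\label{osc}
[O_{I,\rho}]_{|I|}\le C_*\rho^c\qquad\text{whenever }\rho<|I|<\tau .
\end{equation}
We argue by induction on $\rho$. If $\rho\le\tau_n$, we use closeness only at the left endpoint of $I$. The last assertion of Proposition~\ref{prop-finite} gives
\[
[O_{I,\rho}]_{|I|}\le C_n\rho^{b\gamma^2}=C_n\rho^2\le\rho^c .
\]

Let $\rho>\tau_n$. For notational ease write $I=[0,\tau']$, and fix $y_0\in\T^d$. Suppose that $G_I$ holds and that $U,\hat U$ are $(I,y_0,\rho)$-close. Telescoping over the dyadic intervals $J=[s,s+\rho]\subset I$ gives
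\[
\Gamma_I^U-\Gamma_I^{\hat U}=\sum_J\Lambda^{U_{s+\rho}}_{s+\rho,\tau'}\big(\Gamma_J^{U_s}-\Gamma_J^{\hat U_s}\big)\Lambda^{\hat U}_{0,s}.
\]
By Lemma~\ref{lem-propagate}, the term with $s=0$ is bounded by $2\Pi_{\rho,\tau'}\Gamma^*_{[0,\rho]}$. This kernel has norm $[\cdot]_{\tau'}$ at most $C\rho^c$.

If $s>0$, then $J^-\subset I$. Both trajectories enter $J^-$ with norm at most $\rho^{-4}/2$, and $H_J$ holds. For each $y$ there are thus shadows $S,\hat S\in\mathcal S_{J,y}$ which are $(J,y,\rho^Q)$-close to $U_s$ and $\hat U_s$, respectively. Since $\dist_{y,\rho}\le e^{|y-y_0|/\sqrt{\tau'}}\dist_{y_0,\tau'}$, they satisfy
\[
\dist_{y,\rho}(S,\hat S)\le\delta_y:=3\rho^be^{|y-y_0|/\sqrt{\tau'}}.
\]
Consequently $|\Gamma_J^{U_s}-\Gamma_J^{\hat U_s}|\le R_J$, where
\[
R_J(x,y)=2O_{J,\rho^Q}(x,y)+\max\big\{|\Gamma_J^S-\Gamma_J^{\hat S}|(x,y):S,\hat S\in\mathcal S_{J,y},\ \dist_{y,\rho}(S,\hat S)\le\delta_y\big\}.
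\]
This kernel does not depend on $U$ or $\hat U$. Its first term is independent of $\F_s$ and is covered by the induction on $\rho$. For the second term we use \eqref{card} and \eqref{finite2}, conditionally on $\F_s$. As $Qc\ge3$ and $b\gamma^2=2$,
\[
\E\big[\|R_J(\cdot,y)\|_{y,\rho}\,\big|\,\F_s\big]\le2C_*\rho^3+C\rho^2e^{\gamma^2|y-y_0|/\sqrt{\tau'}}.
\]
The kernel $\Pi_{s+\rho,\tau'}$ is independent of $\F_{s+\rho}$, and $\Pi_{0,s}$ is $\F_s$-measurable. Using \eqref{compose} and $1+\gamma^2\le\sqrt2$, we obtain
\begin{align*}
\E\big\|(\Pi_{s+\rho,\tau'}R_J\Pi_{0,s})(\cdot,y_0)\big\|_{y_0,\tau'}
&\le C(C_*\rho^3+\rho^2)\,\E\!\int\Pi_{0,s}(y,y_0)\,e^{\sqrt2|y-y_0|/\sqrt{\tau'}}dy\\
&\le C(C_*\rho^3+\rho^2).
\end{align*}
There are at most $1/\rho$ intervals $J$. Hence, with a constant $C_1\ge1$ which does not depend on $C_*$,
\[
[O_{I,\rho}]_{\tau'}\le C_1\rho^c+C_1C_*\rho^2 .
\]
With $C_*=2C_1$ and $C_1\tau_*\le1/2$, this proves \eqref{osc}.

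\medskip\noindent\textbf{Part 2.} Write $I=[0,\tau]$. Suppose that $G_I$ holds and that $U\in\mathcal B_I$. The chain rule gives
\[
\Gamma^U_{[0,2\rho]}=P_\rho\Gamma^U_{[0,\rho]}+\Gamma^{U_\rho}_{[\rho,2\rho]}\Lambda^U_{0,\rho}.
\]
Iterating over dyadic $\rho$ yields
\[
\Gamma_I^U=P_{\tau-2\tau_n}\Gamma^U_{[0,2\tau_n]}+\sum_{2\tau_n\le\rho\le\tau/2}P_{\tau-2\rho}\,\Gamma^{U_\rho}_{[\rho,2\rho]}\,\Lambda^U_{0,\rho}.
\]
By Proposition~\ref{prop-finite} and \eqref{micro}, the supremum of the first term over all $U$ has norm $[\cdot]_\tau$ at most $C\tau_n^{2c}$.

For $J=[\rho,2\rho]$ we have $J^-=[0,\rho]$ and $\|\xi\|_1\le\rho^{-4}/2$. So $H_J$ applies, and
\[
|\Gamma_J^{U_\rho}(x,y)|\le R'_J(x,y):=\max_{S\in\mathcal S_{J,y}}|\Gamma_J^S(x,y)|+O_{J,\rho^Q}(x,y).
\]
By \eqref{finite1} and \eqref{osc},
\[
\E\big[\|R_J'(\cdot,y)\|_{y,\rho}\,\big|\,\F_\rho\big]\le C\rho^{2c}.
\]
Lemma~\ref{lem-propagate} then gives $[P_{\tau-2\rho}R_J'\Pi_{0,\rho}]_\tau\le C\rho^{2c}$. Summing over $\rho$, we find $[\Gamma_I^*]_\tau\le C\tau^{2c}$. This is at most $\tau^c$ if $\tau_*$ is small.
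\end{proof}

By \eqref{lipschitz} and Proposition~\ref{prop-induction},
\begin{equation}\label{Vmean}
\E\big[\one_{G_J}\|V_J\|_1\big]\le C_0|J|^c .
\end{equation}

\begin{proposition}\label{prop-prob}
If $\tau_*$ is small enough, independently of $n$, then for all $I$
\[
\PP(G_I^c)\le|I|^2,\qquad\PP\big(G_I\cap\{\|V_I\|_1>|I|^{-2}\}\big)\le\tfrac12|I|^2 .
\]
\end{proposition}

\begin{proof}
The second bound follows from \eqref{Vmean} and Markov's inequality. We claim that, for non-microscopic $J$ with $|J|=\rho$,
\begin{equation}\label{Hprob}
\PP(G_{J^-}\cap G_J\cap H_J^c)\le\rho^3 .
\end{equation}
Assume this for the moment. If $G_I$ fails, let $\rho<|I|$ be the smallest length at which one of its defining events fails. Then $G_J$ holds for all $J\subset I$ of length $\rho$. Therefore
\[
\PP(G_I^c)\le\sum_{\rho<|I|}\frac{|I|}\rho\big(\tfrac12\rho^2+\rho^3\big)\le|I|^2 .
\]

To prove \eqref{Hprob}, write $J=[0,\rho]$ and let $J_1,\dots,J_K$ be as in \eqref{shadow}. Put
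\[
G'=G_{J^-}\cap G_J\cap\Big\{\sum_l\|V_{J_l}\|_1\le\rho^{-3}\Big\}.
\]
By \eqref{Vmean}, $\PP((G_{J^-}\cap G_J)\setminus G')\le C\rho^{3+c}$. We now work on $G'$ and fix a grid point $y$.

Consider a trajectory which starts at time $-\rho$ from $(u_0,\theta)$ with $\|u_0\|_1\le\rho^{-4}/2$. Its values at the right endpoints of the $J_l$ satisfy
\[
u_l=P_{\rho/K}u_{l-1}+\Psi_{J_l}(u_{l-1},\theta),\qquad\|u_l\|_1\le\rho^{-4}/2+\rho^{-3}.
\]
Choose $w_l\in\mathcal W$ approximating $P_{\rho/K}u_{l-1}$ and $\bar\theta\in\mathcal N$ approximating $\theta$, as in Lemma~\ref{lem-net}. Let $\bar u_l$ be given by \eqref{shadow}. By induction,
\[
\|\bar u_l\|_1\le\|u_{l-1}\|_1+1+\rho^{-3}\le\rho^{-4}.
\]
All these data therefore lie in $\mathcal B_J$ and in each $\mathcal B_{J_l}$. Moreover,
\[
|P_{\rho/K}u_{l-1}-w_l|+|\theta-\bar\theta|_\infty\le\Delta_0:=2\rho^\kappa+C\rho^{-4-d/2}\one_{\T^d\setminus\mathcal O}.
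\]
We have $\langle\Delta_0\rangle_{y,\rho}\le3\rho^\kappa$, because the weight is at most $\exp(-\log^2(1/\rho))$ outside $\mathcal O$.

The heat flow has been absorbed into the $w_l$, so only the small kernels $\Gamma^*_{J_l}$ propagate the error. Indeed, \eqref{lipschitz} gives $|u_l-\bar u_l|+|\theta-\bar\theta|_\infty\le\Delta_l$, where
\[
\Delta_1=\Delta_0+\one_{G_{J_1}}V_{J_1},\qquad\Delta_l=\Delta_0+\Gamma^*_{J_l}\Delta_{l-1},\quad 2\le l\le K.
\]
These fields do not depend on the trajectory. By \eqref{compose}, \eqref{Vmean} and Proposition~\ref{prop-induction},
\[
\E\langle\Delta_K\rangle_{y,\rho}\le C\rho^\kappa+C\rho^{cK}\le C\rho^\kappa .
\]

Let $s\in[0,\rho)$ be a multiple of $\rho^Q$. By Lemma~\ref{lem-propagate}, the trajectories of $(u_K,\theta)$ and of the shadow $(\bar u_K,\bar\theta)$ differ at time $s$ by at most $\Pi_{0,s}\Delta_K$. Furthermore $\E\langle\Pi_{0,s}\Delta_K\rangle_{y,\rho}\le C\rho^\kappa$. Moving $y$ by at most $\sqrt\rho$ changes $\langle\cdot\rangle_{y,\rho}$ by at most a factor $3$. Hence $H_J$ holds on $G'$ unless
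\[
3\langle\Pi_{0,s}\Delta_K\rangle_{y,\rho}+\rho^\kappa>\rho^{Qb}
\]
for some such $s$ and some grid point $y$. By Markov's inequality and \eqref{constants}, this has probability at most $C\rho^{\kappa-Qb-Q-d/2}\le C\rho^4$. Thus \eqref{Hprob} holds for small $\tau_*$.
\end{proof}

\subsection{Continuity of the solution map and flow property}\label{sec-final}

We now pass to long time intervals and let $n\to\infty$.

\begin{proposition}\label{prop-global}
Fix $t>0$. Almost surely, for every $R$ there are $\Xi<\infty$ and $\tau>0$ with the following property. Let $u,\hat u$ be the solutions started at time $0$ from data with $\|\xi\|_1,\|\hat\xi\|_1\le R$ and $\theta,\hat\theta\in\bigcup_n\Theta_n$. Then, for all dyadic $\varepsilon\le\tau$,
\begin{equation}\label{modulus}
\|u(t)-\hat u(t)\|_1\le\Xi\,\varepsilon^{c/2}+\Xi\,\varepsilon^{-c/2}\big(\|P_\varepsilon(\xi-\hat\xi)\|_\infty+|\theta-\hat\theta|_\infty\big).
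\end{equation}
\end{proposition}

\begin{proof}
Fix $R$, and a dyadic $\tau\le\tau_*\wedge t$ with $R+t\tau^{-3}\le\tau^{-4}/2$. Fix also $n$. Partition $[0,t)$ into $\lfloor t/\tau\rfloor$ intervals of length $\tau$, followed by a finite or infinite sequence of shorter dyadic intervals with strictly decreasing lengths. Let $G$ be the event that $G_J$ holds and $\|V_J\|_1\le|J|^{-2}$ for all these intervals, and also for $J=[0,\varepsilon]$ and $J=[\varepsilon,2\varepsilon]$ with dyadic $\varepsilon<\tau$. By Proposition~\ref{prop-prob},
\begin{equation}\label{Gprob}
\PP(G^c)\le4t\tau .
\end{equation}
On $G$, a trajectory with $\|\xi\|_1\le R$ enters each of these intervals with norm at most $R+t\tau^{-3}+|J|^{-2}\le|J|^{-4}$.

For dyadic $\varepsilon\le\tau$, the interval $[\varepsilon,t)$ is the union of $[\varepsilon,2\varepsilon],\dots,[\tau/2,\tau]$ and of the intervals of the partition after the first. For a function $\phi\ge0$, apply the kernels $P_{|J|}+\Gamma_J^*$ of these intervals successively to $\phi$. Let $X_\varepsilon(\phi)$ be the $L^1$-norm of the result, or the lower limit of these norms if there are infinitely many intervals. If $\phi$ is $\F_\varepsilon$-measurable, then Proposition~\ref{prop-induction}, \eqref{compose} and Fatou's lemma give
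\[
\E X_\varepsilon(\phi)\le C_{t,\tau}\,\E\|\phi\|_1,
\]
with $C_{t,\tau}$ independent of $n$ and $\varepsilon$.

At time $\varepsilon$ we have
\[
|U_\varepsilon-\hat U_\varepsilon|\le\delta_\varepsilon+2V_{[0,\varepsilon]},\qquad\delta_\varepsilon:=\|P_\varepsilon(\xi-\hat\xi)\|_\infty+|\theta-\hat\theta|_\infty .
\]
By \eqref{lipschitz} and left-continuity in time, on $G$,
\[
\|u(t)-\hat u(t)\|_1\le\delta_\varepsilon X_\varepsilon(1)+2X_\varepsilon\big(\one_{G_{[0,\varepsilon]}}V_{[0,\varepsilon]}\big).
\]
So, on $G$ and for $\theta,\hat\theta\in\Theta_n$, inequality \eqref{modulus} holds with the constant
\[
\sum_{\varepsilon\le\tau}\Big(\varepsilon^{c/2}X_\varepsilon(1)+2\varepsilon^{-c/2}X_\varepsilon\big(\one_{G_{[0,\varepsilon]}}V_{[0,\varepsilon]}\big)\Big).
\]
By \eqref{Vmean}, its mean is bounded uniformly in $n$.

Let $\Xi_n$ be the best constant in \eqref{modulus} for $\theta,\hat\theta\in\Theta_n$. We have shown that $\PP(\Xi_n>x)\le4t\tau+C'_{t,\tau}/x$ for all $n$ and $x$. Since $\Xi_n$ increases with $n$, it follows that $\PP(\sup_n\Xi_n=\infty)\le4t\tau$. Finally, $\tau$ can be taken arbitrarily small, and it suffices to consider integers $R$.
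\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Part 1: reduction to a parametrised system.} Fix an integer $\ell\ge1$ and delete the jumps with $|z|>\ell$. Consider the perturbations in $C_c^{m_0}$ which have norm at most $\ell$ and are supported in $[-\ell,\ell]\times\T^d\times[-\ell,\ell]^k$. Expand them in real Fourier series with period $4\ell$ in $t$ and $u$, ordered by frequency, and multiply by a smooth cut-off which equals one on that set. This gives fixed pairs $(f_i,h_i)$, $i\ge1$, of $C_b^2$-norm at most one, such that
\[
(f,h)=\sum_{i\ge0}c_i(f_i,h_i),\qquad c_0=1,\qquad|c_i|\le C(1+i)^{-(m_0-2)/(1+d+k)}.
\]
Choose $m_0$ so that $(m_0-2)/(1+d+k)\ge2A+4$. Put $\sigma_{-1}=1$ and
\[
F_{i,-1}=(f_i,0),\qquad F_{i,0}=\Big(h_i\!\int_{Z_0}\!z\,\lambda(dz),\ h_iz\one_{Z_0}\Big),\qquad F_{i,l}=(0,h_iz\one_{Z_l}),\quad l\ge1.
\]
The equation driven by $L^\sigma$ has the coefficient $\sum_{i,l}c_i\sigma_lF_{i,l}$. In the norm of Section~\ref{sec-param}, $F_{i,l}$ is bounded by $C_22^{-\eta l}$, where $\eta=1-q/p_0>0$.

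Enumerate the pairs $(i,l)$ by $m\ge1$ in order of increasing $i+l$, so that $m\le(i+l+2)^2$. Set
\[
F_m=\frac{F_{i,l}}{C_22^{-\eta l}m^2},\qquad\theta_m(\sigma)=C_22^{-\eta l}m^2c_i\sigma_l .
\]
Then $|\theta_m(\sigma)|\le C_0m^{-A}$, with $C_0$ independent of $\sigma$ and of the perturbation. The map $\sigma\mapsto\theta(\sigma)$ is continuous from $\Sigma$ to $(\Theta,|\cdot|_\infty)$.

\medskip\noindent\textbf{Part 2: fixed times.} Let $s<t$. Let $\Omega_{s,t}$ be the event that, for every $\ell$, the conclusion of Proposition~\ref{prop-global} holds on $[s,t]$ for this system. After a shift of time, that proposition gives $\PP(\Omega_{s,t})=1$.

Work on $\Omega_{s,t}$ and let $(f,h)\in(f_0,h_0)+C_c^{m_0}$. Choose $\ell$ so large that Part~1 covers $(f,h)$ and no jump in $[s,t]$ exceeds $\ell$. By \eqref{modulus}, the map $(\xi,\theta)\mapsto u(t)$ is uniformly continuous on $\{\|\xi\|_1\le R\}\times\bigcup_n\Theta_n$. It therefore extends to $\theta\in\Theta$, and the extension satisfies \eqref{modulus}. Define $\mathcal U_{s,t}(\xi,\sigma)$ as its value at $(\xi,\theta(\sigma))$.

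Property ii.\ of Definition~\ref{def-robust} is now clear. If $\sigma$ has finite support, truncating $\theta(\sigma)$ amounts to a uniform approximation of $(f,h)$ with bounded Lipschitz constants. Property i.\ thus follows from the stability of classical solutions.

Comparison with the datum $(0,0)$ shows that $\mathcal U_{s,t}$ is bounded on bounded sets. Since $\|P_\varepsilon\phi\|_\infty\le C\varepsilon^{-d/2}\|\phi\|_1$, optimising \eqref{modulus} over $\varepsilon$ shows that $\Phi_{s,t}$ is H\"older continuous on bounded sets, with exponent $c/(2c+d)$. Each $P_\varepsilon$ maps bounded subsets of $E$ to sets that are totally bounded for $\|\cdot\|_\infty$. Hence \eqref{modulus} also shows that $\Phi_{s,t}$ maps bounded sets to totally bounded sets.

\medskip\noindent\textbf{Part 3: the set of times.} Classical solutions are continuous in the data, so \eqref{modulus} can be tested on countably many data. The indicator of $\Omega_{s,t}$ is therefore jointly measurable in $s$, $t$ and the realisation. Let $\mathcal T$ be the set of times $t$ which are not jump times and for which $\Omega_{r,t}\cap\Omega_{t,r'}$ holds for all rationals $r<t<r'$. Each fixed time belongs to $\mathcal T$ almost surely. By Fubini's theorem, $\R\setminus\mathcal T$ is almost surely a null set.

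Almost surely no rational is a jump time. For $s<t$ in $\mathcal T$, choose a rational $r\in(s,t)$. By the flow property of classical solutions,
\[
\mathcal U_{s,t}(\xi,\sigma)=\mathcal U_{r,t}\big(\mathcal U_{s,r}(\xi,\sigma),\sigma\big)
\]
defines a robust solution map, and it inherits a). The same identity holds for any three times in $\mathcal T$ if $\sigma$ has finite support. By continuity it holds for $\sigma=\one$, which is b).
\end{proof}

\section{The Robust Solution as a Markov Process}\label{sec-markov}

In this section Assumptions $(L)$ and $(f,h)$ hold, and the coefficients are deterministic. As a limit of classical solutions, $\Phi_{s,t}(\xi)$ is measurable with respect to $\F_{[s,t]}$ for each $\xi$. Being continuous in $\xi$, it is jointly measurable.

\subsection{Identification with the It\^o Solution}

A \emph{mild solution} is a predictable field which satisfies, almost surely for each $t>s$ and $x$,
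\[
u(t,x)=P_{t-s}\xi(x)+\int_{(s,t)}\!\int g_{t-r}(x-y)\big(f(r,y,u)\,dy\,dr+h(r,y,u)\,L(dr,dy)\big).
\]

\begin{proposition}\label{prop-ito}
Let $\xi$ be an $\F_s$-measurable random element of $E$. Then \eqref{SPDE} has a unique mild solution $u$, and $u(t)=\Phi_{s,t}(\xi)$ almost surely for every $t>s$.
\end{proposition}

\begin{proof}
By conditioning on $\F_s$ we may take $\xi$ deterministic. By stopping at the first jump larger than $\ell$, we may assume that the jumps are bounded. Put $p=p_1$. The $L^p$-estimate for a single Poisson integral, used in Lemma~\ref{lem-max}, extends by approximation to infinite activity. As the coefficients are bounded, it shows that every mild solution has $\|u(t,x)-P_{t-s}\xi(x)\|_{L^p}$ bounded on bounded time intervals. In this class, existence and uniqueness follow from the usual Picard iteration \cite{SLB}.

Let $u^n$ be the classical solution driven by $L_0+\dots+L_n$, and put $D_n(t)=\sup_x\E|u(t,x)-u^n(t,x)|^p$. On a bounded time interval, the same estimate gives
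\[
D_n(t)\le C\int_s^t(t-r)^{4\vartheta-1}D_n(r)\,dr+C\int_{|z|\le2^{-n}}|z|^p\lambda(dz).
\]
By the singular Gronwall inequality, $D_n(t)\to0$. So $u^n(t)\to u(t)$ in $E$ in probability. By Theorem~\ref{main}, $u^n(t)\to\Phi_{s,t}(\xi)$ almost surely.
\end{proof}

\subsection{Markov Property and Random Attractor}

For bounded Borel $\varphi\colon E\to\R$, define $T_{s,t}\varphi(\xi)=\E\varphi(\Phi_{s,t}(\xi))$.

\begin{theorem}\label{thm-markov}
For $\xi\in E$, the process $X_t=\Phi_{0,t}(\xi)$, $t>0$, is Markov with respect to $(\F_t)$, with transition operators $T_{s,t}$. These operators preserve bounded continuous functions.
\end{theorem}

\begin{proof}
By Theorem~\ref{main}, $X_t=\Phi_{s,t}(X_s)$ almost surely. Here $X_s$ is $\F_s$-measurable and $\Phi_{s,t}$ is independent of $\F_s$. Hence $\E[\varphi(X_t)\mid\F_s]=T_{s,t}\varphi(X_s)$. The last assertion follows from the continuity of $\Phi_{s,t}$ and dominated convergence.
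\end{proof}

Our last result uses estimates that hold for all initial data at once. Let $f,h$ be independent of $t$, and consider the damped equation
\begin{equation}\label{damped}
\partial_tu=\tfrac12\Delta u-u+f(x,u)+h(x,u)\dot L .
\end{equation}
On $[l,l+1]$, the function $e^{t-l}u$ solves an equation of the form \eqref{SPDE} which satisfies Assumption $(f,h)$. So \eqref{damped} has solution maps $S_l\colon E\to E$ from time $l$ to time $l+1$, $l\in\mathbb Z$. They are independent and identically distributed, continuous and compact.

\begin{theorem}\label{thm-attractor}
If $\lambda$ has bounded support, then the discrete-time random dynamical system $(S_l)_{l\in\mathbb Z}$ has a random attractor. That is, there is an invariant random compact set $\mathcal A\subset E$ such that, almost surely, for every bounded $\mathcal B\subset E$,
\[
\sup_{\xi\in\mathcal B}\ \inf_{\zeta\in\mathcal A}\|S_{-1}\circ\dots\circ S_{-l}(\xi)-\zeta\|_1\longrightarrow0\qquad(l\to\infty).
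\]
\end{theorem}

\begin{proof}
Consider the event $G$ from the proof of Proposition~\ref{prop-global} for the transformed equation, with $t=1$ and $R=\tau^{-4}/4$. On $G$, all solutions with $\|\xi\|_1\le R$ and $\theta\in\Theta_n$ satisfy $\|u(1)\|_1\le\|\xi\|_1+\tau^{-3}$. This last property becomes stronger as $n$ increases. By \eqref{Gprob}, for every dyadic $\tau\le\tau_*$ we thus have, with probability at least $1-4\tau$,
\[
\|S_0(\xi)\|_1\le\tfrac13\cdot\tfrac98\big(\|\xi\|_1+\tau^{-3}\big)\qquad\text{whenever }\|\xi\|_1\le\tau^{-4}/4,
\]
where we used $\exp(-1)\le3/8$.

Let $\bar\tau$ be the largest dyadic number in $(0,\tau_*]$ such that this holds for all dyadic $\tau\le\bar\tau$. Then $\PP(\bar\tau<\tau)\le8\tau$. For a given $\xi$, use the largest $\tau\le\bar\tau$ with $\|\xi\|_1\le\tau^{-4}/4$. It satisfies $\tau^{-3}\le\bar\tau^{-3}+C\|\xi\|_1^{3/4}$. Hence there are identically distributed random variables $Y_l\ge1$ with $\E\log Y_l<\infty$ such that
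\[
\|S_l(\xi)\|_1\le\tfrac12\|\xi\|_1+Y_l\qquad\text{for all }\xi\in E .
\]
The ball of radius $1+\sum_{l\ge0}2^{-l}Y_{-2-l}<\infty$ therefore absorbs every bounded set at time $-1$. The closure of its image under $S_{-1}$ is compact and absorbs every bounded set at time $0$. A continuous random dynamical system on a Polish space with such a compact absorbing set has a random attractor \cite[Theorem~3.11]{CrF}.
\end{proof}

\section*{Notation}
\begin{itemize}
\item $E=L^1(\T^d;\R^k)$; $P_t$ and $g_t$: the heat semigroup and its kernel.
\item $L_l$: the $l$-th layer of the noise; $L^\sigma$, $\sigma\in\Sigma$: the driver with multipliers $\sigma$.
\item $\mathcal U_{s,t}$: the robust solution map; $\Phi_{s,t}=\mathcal U_{s,t}(\cdot,\one)$; $\mathcal T$: the set of times on which the flow is defined.
\item $\K$: the stochastic convolution; $\K^+$: its positive majorant.
\item $U=(\xi,\theta)$: a datum; $\Psi_J$: the nonlinear part of the solution map on $J$; $\Gamma_J^U$: its linearisation; $\Lambda^U_{s,t}$: the linearised flow.
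\item $\|\cdot\|_{y,\tau}$, $\langle\cdot\rangle_{y,\tau}$, $[\cdot]_\tau$, $\dist_{y,\tau}$: the weighted quantities of Section~\ref{sec-param}.
\item $\mathcal S_{J,y}$: the shadows; $H_J$, $G_I$: the events of Definition~\ref{def-good}.
\item $V_J$, $\Gamma^*_J$, $O_{J,\rho}$, $\Pi_{s,t}$: the dominating fields and kernels of Section~\ref{sec-shadows}.
\end{itemize}

\end{document}
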